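\documentclass[11pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Sharp Constants in the Freiman $2^d$--Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finite, nonempty $A,B\subseteq\R^d$, let $h_{d-1}(A,B)$ be the least $s$ such that each of $A$ and $B$ is covered by $s$ translates of one and the same hyperplane. We prove:

(a) if $d=2$, $h_1(A,B)\ge s\ge2$ and $|A|\ge|B|\ge 2s(s+1)$, then
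$$|A+B|\ge\min_{l\in\Z^+}\Big(\frac{|A|}{s}+\frac{|B|}{l}-1\Big)(s+l-1);$$

(b) if $d\ge2$, $n\ge n_0(d)$ and $h_{d-1}(A,A)>n$, then
$$|A+A|\ge|A|\prod_{i=1}^d\frac{2n+i}{n+i},$$
with equality only for the discrete simplex;

(c) if $h_{d-1}(A,A)>n$, where $n\to\infty$ and $|A|/n^d\to\infty$, then
$$|A+A|\ge 2^d\Big(1-\frac{d(d-1)+o(1)}{4n}\Big)|A|.$$
All three bounds are sharp. Part (a) extends a theorem of Grynkiewicz and Serra to summands of arbitrary relative size, in the form they proposed. Part (b) answers a question of van Hintum, Keevash and Tiba for large $n$; for small $n$ the answer can be negative. Part (c) gives the asymptotically correct number of hyperplanes in the Freiman $2^d$--Theorem in every dimension.
\end{abstract}

\section{Introduction}

Let $A,B\subseteq\R^d$ be finite and nonempty, and let $A+B=\{a+b\mid a\in A,\,b\in B\}$. As in \cite{GS}, we write $h_{d-1}(A,B)$ for the least $s$ such that, for some hyperplane $H$, both $A$ and $B$ can be covered by $s$ translates of $H$. We abbreviate $h_{d-1}(A,A)$ to $h(A)$. Our subject is the constants in the following theorem \cite{F1,bilu}.

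\begin{theirtheorem}[Freiman $2^d$--Theorem]\label{Freiman}
For $d\ge2$ and $0<c<2^d$ there are $k$ and $s$ such that every finite $A\subseteq\R^d$ with $|A|\ge k$ and $|A+A|<c|A|$ has $h(A)<s$.
\end{theirtheorem}

Let $s(c,d)$ be the least $s$ for which some $k$ works. Stanchescu \cite{S} determined $s(c,2)$. Grynkiewicz and Serra \cite{GS} found the exact size threshold in the plane and treated distinct summands. Their results are expressed through the quantity
$$F(m,n)=\Big(\frac{|A|}{m}+\frac{|B|}{n}-1\Big)(m+n-1).$$
Assuming $h_1(A,B)\ge s$, they proved $|A+B|\ge F(s,s)$ when $||A|-|B||\le s$ and $|A|+|B|\ge4s^2-6s+3$. Under a mild side condition, they also proved $|A+B|\ge F(s,1)$ when $|A|\ge\binom s2|B|+s$. Between these extremes their bound is $|A|+(3-\frac2s)|B|-s$, which does not see the ratio $|A|/|B|$. They suggested that $\min_lF(s,l)$ might be a lower bound for all sufficiently large $A$ and $B$.

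In general dimension, van Hintum, Keevash and Tiba \cite{HKT} proved that
$$|A+B|^{1/d}\ge|A|^{1/d}+(1-c_{d,t}/n)|B|^{1/d}$$
when $h(B)>n$ and $|A|\ge t|B|$, with an unspecified constant $c_{d,t}$. They asked whether the discrete simplex has the least doubling among sets with $h(A)>n$. Van Hintum and Keevash \cite{HK} obtained $|A+A|\ge2^d(1-\frac{d+o(1)}{4n})|A|$ under the additional hypothesis that $A$ is not efficiently covered by few translates of a $(d-2)$-dimensional progression. For $d\ge3$, that hypothesis excludes the extremal sets found below.

Our first result settles the planar problem for every ratio $|A|/|B|$.

\begin{thm}\label{plane}
Let $s\ge2$ be an integer, and let $A,B\subseteq\R^2$ be finite and nonempty, with $|A|\ge|B|$ and $h_1(A,B)\ge s$.

{\rm(i)} If $|A|>2(s-1)^2$, then $|A+B|\ge F(m,n)$ for some integers $m\ge s$ and $n\ge1$ with $\binom{m+1}2\le|A|$ and $\binom{n+1}2\le|B|$.

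{\rm(ii)} If $|B|\ge2s(s+1)$, then $|A+B|\ge\min_{l\in\Z^+}F(s,l)$.

{\rm(iii)} In general, with $\sigma=\min\{s,\sqrt{|A|/2}\}$,
$$\sqrt{|A+B|}\ge\sqrt{|B|}+\sqrt{(\sigma-1)(|A|/\sigma-1)}.$$
\end{thm}

If the pair $(m,n)$ minimizing the bound in (i) or (ii) satisfies $m\mid|A|$ and $n\mid|B|$, then two rectangular grids with $m$ and $n$ rows attain it. For $s\ge3$, the lattice triangle with $(s-1)(2s-1)$ points given in \cite{GS} violates the conclusion of (ii), so the threshold in (ii) is correct up to $O(s)$. (For $||A|-|B||\le s$, the threshold of \cite{GS} remains slightly better than ours.) For two large homothetic lattice triangles with unit legs dilated and $s=h_1(A,B)$, the two sides of (iii) differ by $o(1)$.

For higher dimensions, let $S_n=\{x\in\Z_{\ge0}^d\mid x_1+\dots+x_d\le n\}$. Then $h(S_n)=n+1$, and the doubling of $S_n$ is
$$c_n=\frac{|S_{2n}|}{|S_n|}=\prod_{i=1}^d\frac{2n+i}{n+i}=2^d\Big(1-\frac{d(d+1)}{4n}+O(n^{-2})\Big),$$
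which is strictly increasing in $n$.

\begin{thm}\label{simplex}
For each $d\ge2$ there is $n_0(d)$ with the following property. If $n\ge n_0(d)$ and $A\subseteq\R^d$ is finite with $h(A)>n$, then $|A+A|\ge c_n|A|$, with equality only if $A$ is an affine image of $S_n$.
\end{thm}

A lower bound on $n$ is necessary. Let $A$ consist of $d+n$ generic points. A linear form taking at most $n$ values on $A$ vanishes on $d$ independent differences, so $h(A)>n$. The doubling of $A$ is $(d+n+1)/2$. This is less than $c_n$ when $n=2$ and $d\ge3$. Since $c_n\ge2^d(1-\frac{d(d+1)}{4n})$, it is also less than $c_n$ when $n=2^d$ and $d\ge4$.

For large sets the constant improves.

\begin{thm}\label{large}
For $d\ge2$ and $\epsilon>0$ there is $C$ such that, if $n\ge C$ and $A\subseteq\R^d$ is finite with $h(A)>n$ and $|A|\ge Cn^d$, then
$$|A+A|\ge2^d\Big(1-\frac{d(d-1)+\epsilon}{4n}\Big)|A|.$$
\end{thm}

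A long prism over the $(d-1)$-dimensional simplex $S_n$ has $h=n+1$ and doubling less than $2\prod_{i<d}\frac{2n+i}{n+i}$. Thus $d(d-1)$ is best possible, and
$$s(c,d)\sim\frac{2^{d-2}d(d-1)}{2^d-c}\qquad\text{as }c\to2^d.$$
Theorems \ref{simplex} and \ref{large} are proved by compactness, so $n_0(d)$ and $C$ are not explicit. We do not treat distinct summands for $d\ge3$.

Section 2 contains lower bounds obtained by compression and by passing to initial terms. Theorem \ref{plane} is proved in Section 3, and Theorems \ref{simplex} and \ref{large} in Section 4. Besides the inequality $|X+Y|\ge|X|+|Y|-1$ in torsion-free groups and classical convexity, we use three known results.

\begin{theirtheorem}[Grynkiewicz--Serra \cite{GS}]\label{GS}
If finite, nonempty sets $A,B\subseteq\R^2$ meet exactly $m$ and $n$ lines of a given direction, respectively, then $|A+B|\ge F(m,n)$.
\end{theirtheorem}

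For finite, nonempty $X\subseteq\R^2$, let $I_k(X)$ be the space of complex polynomials of degree at most $k$ vanishing on $X$. Let $H_X(k)=\binom{k+2}2-\dim I_k(X)$, with $H_X(-1)=0$, and let $g_X(k)=H_X(k)-H_X(k-1)$.

\begin{theirtheorem}[Davis \cite{Davis}; see also \cite{BGM}]\label{Davis}
If $g_X(k-1)=g_X(k)>0$, then the elements of $I_k(X)$ have a common factor of degree $g_X(k)$.
\end{theirtheorem}

The last is a special case of the first two theorems of \cite{HST}.

\begin{theirtheorem}[van Hintum--Spink--Tiba]\label{HST}
Let $\epsilon>0$. Suppose that $A\subseteq\Z^d$ is finite, $A-A$ generates $\Z^d$, $|A+A|\le2^d|A|$, and $h(A)$ is sufficiently large in terms of $d$ and $\epsilon$. Then $|\conv(A)\cap\Z^d|\le(1+\epsilon)|A|$, and, in a suitable basis of $\Z^d$, the set $A$ lies in a box with $O_d(|A|)$ lattice points.
\end{theirtheorem}

\section{Lower Bound Estimates via Compression and Initial Terms}

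\subsection{Planar Sets}

In this subsection and in Section 3 we put $a=|A|$ and $b=|B|$, so that
\be\label{Fexp}F(m,n)=a+b+\frac{n-1}m\,a+\frac{m-1}n\,b-(m+n-1).\ee
Let $\alpha$ and $\beta$ be the largest integers with $\binom{\alpha+1}2\le a$ and $\binom{\beta+1}2\le b$. A pair of positive integers $(m,n)$ is \emph{admissible} if $m\le\alpha$ and $n\le\beta$.

Let $\deg X$ be the least $k$ with $I_k(X)\ne0$. The spaces $L_k$ in the next proof are the homogeneous parts of the least space of de Boor and Ron \cite{dBR}. Bounding a product of spaces by a sumset of initial exponents is a standard device; see \cite{KK}.

\begin{lem}\label{hilbert}
Let $X,Y\subseteq\R^2$ be finite and nonempty, and let $m=\deg X$.

{\rm(a)} We have $\sum_kg_X(k)=|X|$. Moreover, $g_X(k)=k+1$ for $k<m$, and $g_X$ is non-increasing from $m-1$ on.

{\rm(b)} If $g_X(i),g_Y(j)>0$, then $g_{X+Y}(i+j)\ge g_X(i)+g_Y(j)-1$. In particular, $g_{X+Y}\ge g_X$.

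{\rm(c)} If all elements of $I_k(X)$ are divisible by a polynomial $G$ having a nonlinear irreducible factor, then $g_{X+Y}(k)\ge\min\{k+1,\ \deg G+2(|Y|-1)\}$.
\end{lem}

\begin{proof}
(a) We have $H_X(k)=|X|$ for large $k$. The degree $k$ parts of the elements of $I_k(X)$ form a space of binary forms of dimension $k+1-g_X(k)$. This space is zero for $k<m$ and nonzero for $k=m$. Multiplying by the two variables shows that its dimension increases strictly from then on.

(b) Let $V_X$ be the span of the functions $\xi\mapsto e^{\langle p,\xi\rangle}$, $p\in X$. The Taylor coefficient of $\sum c_pe^{\langle p,\xi\rangle}$ at $\xi^\gamma$ is $\sum c_pp^\gamma/\gamma!$. Hence the functions vanishing at $0$ to order greater than $k$ have codimension $H_X(k)$ in $V_X$. The degree $k$ terms of the functions vanishing to order at least $k$ therefore form a space $L_k(X)$ of dimension $g_X(k)$. As $V_XV_Y\subseteq V_{X+Y}$, we have $L_i(X)L_j(Y)\subseteq L_{i+j}(X+Y)$. The degrees in $\xi_1$ of the nonzero elements of a space of binary forms make up a set whose size is the dimension of the space. Degrees add under multiplication, and (b) follows.

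(c) We may assume $0\in Y$. Let $C$ be the given factor. Its translates $C(\cdot-z)$, $z\in\mathbb C^2$, are pairwise non-proportional. Indeed, otherwise $C$ would be periodic, hence a polynomial in one linear form, hence reducible. Let $Z$ be the finite set of $z$ with $C(\cdot-z)\mid G$.

If $P\in I_k(X+Y)$, then $P(\cdot+y)\in I_k(X)$ for all $y\in Y$. So $P$ is divisible by $G$, and by $C(\cdot-z)$ for each of the at least $|Y|-1$ elements $z\in(Z+Y)\setminus Z$. Thus the degree $k$ parts of the elements of $I_k(X+Y)$ have a common factor of degree at least $\deg G+2(|Y|-1)$. They form a space of dimension $k+1-g_{X+Y}(k)$, which gives (c).
\end{proof}

This allows us to replace parallel lines by algebraic curves in Theorem \ref{GS}.

\begin{thm}\label{curves}
Let $A,B\subseteq\R^2$ be finite and nonempty, $m=\deg A$ and $n=\deg B$. Then $(m,n)$ is admissible, and
$$|A+B|\ge F(m,n)+\sum_k\max\{0,\ g_{A+B}(k)-(m+n-1)\}.$$
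\end{thm}

\begin{proof}
Admissibility follows from Lemma \ref{hilbert}(a). Put $\D(X)=\{(k-j,j)\mid k\ge0,\ 0\le j<g_X(k)\}$. This set has $|X|$ elements and occupies the rows $0\le j<\deg X$. By Lemma \ref{hilbert}(b), $\D(A)+\D(B)\subseteq\D(A+B)$. The set on the left lies in the rows $j<m+n-1$, and it has at least $F(m,n)$ elements by Theorem \ref{GS}. The sum in the statement counts the points of $\D(A+B)$ in the remaining rows.
\end{proof}

We also use ordinary compression. Replacing the part of a set on each line of a given direction by a progression of the same size, starting on a fixed transversal hyperplane, does not increase the size of a sumset \cite{GS,GT}. Compressing in all coordinate directions produces a \emph{down-set}, that is, a subset of $\Z_{\ge0}^d$ closed under decreasing coordinates.

\begin{lem}\label{downset}
Let $A,B\subseteq\Z_{\ge0}^2$ be finite, nonempty down-sets, with $m$ and $n$ rows and with $p$ and $q$ columns, respectively. If neither $(m,n)$ nor $(p,q)$ is admissible, then $|A+B|\ge F(\alpha,\beta)$.
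\end{lem}

\begin{proof}
The statement is symmetric in $A$ and $B$, so assume $p>\alpha$. Let $b_1\ge\dots\ge b_n$ be the row lengths of $B$. We use an estimate from \cite{GS}. Add the first row of $A$ to the rows of $B$ below the $r$th, all of $A$ to the $r$th row, and the last row of $A$ to the rows above it. The three sums are disjoint, so
\be\label{path}|A+B|\ge a+b-1+(r-1)(p-1)+(m-1)(b_r-1)\qquad(1\le r\le n).\ee
Since $a\le\alpha(\alpha+3)/2$ and $\frac{\beta-1}2\le\frac b\beta-1\le\frac{\beta+1}2$, equation \eqref{Fexp} gives
\begin{align*}
F(\alpha,\beta)-(a+b-1)&\le\frac{(\alpha+1)(\beta-1)}2+(\alpha-1)\Big(\frac b\beta-1\Big)\\
&\le\alpha\Big(\frac{\beta-1}2+\frac b\beta-1\Big)\le\alpha\beta.
\end{align*}
If $n>\beta$, then \eqref{path} with $r=n$ finishes the proof. Otherwise $m>\alpha$, and averaging \eqref{path} over $r$ gives $|A+B|\ge a+b-1+\alpha(\frac{n-1}2+\frac bn-1)$. This suffices, because $\frac n2+\frac bn$ is non-increasing on $1\le n\le\beta$.
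\end{proof}

\subsection{Subsets of a Simplex}

Here we use barycentric coordinates, identifying $S_M$ with $\{x\in\Z_{\ge0}^{d+1}\mid x_0+\dots+x_d=M\}$.

\begin{lem}\label{ridges}
Let $d\ge2$ and $\kappa\ge1$ be integers. Suppose that $A\subseteq S_M$ contains every point of $S_M$ having at most one coordinate less than $\kappa$. Then
$$|S_{2M}\setminus(A+A)|\le2^d\Big(1-\frac1{8d\kappa}\Big)|S_M\setminus A|.$$
\end{lem}

\begin{proof}
Let $V$ be the complex span of the monomials $X^x$, $x\in A$. The span of the products of two elements of $V$ has dimension $|A+A|$. Put $D=d\kappa$ and $f_j=\prod_{i\ne j}X_i^\kappa$. Then $V$ contains the degree $M$ part of the ideal generated by the coprime forms $f=f_0$ and $g=f_1+\dots+f_d$, both of degree $D$.

Choose linear coordinates $Y_0,\dots,Y_d$ so that $f$ and $g$ have no common zero on the projective line $Y_2=\dots=Y_d=0$. Every form in $Y_0,Y_1$ of degree at least $2D-1$ is then congruent, modulo $Y_2,\dots,Y_d$, to an element of $(f,g)$. Order the monomials of each degree by their degree in $Y_0,Y_1$, breaking ties lexicographically. Let $A^*\subseteq S_M$ be the set of leading exponents of the nonzero elements of $V$. Then $|A^*|=|A|$, $|A^*+A^*|\le|A+A|$, and $A^*$ contains every $x\in S_M$ with $x_0+x_1\ge2D-1$.

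In the coordinates $s_j=x_0+\dots+x_{j-1}$, the simplex is $0\le s_1\le\dots\le s_d\le s_{d+1}=M$. Compress $A^*$ in the direction of $s_j$ against the hyperplane $s_j=s_{j+1}$, for $j=1,\dots,d$, and repeat until nothing changes. The three properties of $A^*$ persist. Now $H=S_M\setminus A^*$ is closed downwards in $S_M$ for the coordinatewise order, and $s_2\le2D-2$ on $H$.

If $z\in S_{2M}$, then $\lfloor z/2\rfloor\le\lceil z/2\rceil$ are points of $S_M$ with sum $z$. So $z\notin A^*+A^*$ forces $\lfloor z/2\rfloor\in H$. Each $s\in H$ arises from at most $2^d$ points $z$, and from at most $\frac34 2^d$ if $s_1=s_2$. Lowering $s_2$ to $s_1$ maps $H$ into itself with fibers of size less than $2D$. Hence at least $|H|/2D$ points of $H$ have $s_1=s_2$, and the bound follows.
\end{proof}

\section{Two-Dimensional Sets}

Throughout this section $a\ge b$. If $(m,n)$ is admissible and $m<n$, then $(n,m)$ is admissible and
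\be\label{swap}F(m,n)-F(n,m)=(m+n-1)(a-b)\Big(\frac1m-\frac1n\Big)\ge0.\ee
Note also that $a>2(s-1)^2$ implies $a\ge\binom{s+1}2$, that is, $s\le\alpha$.

\begin{lem}\label{step}
If $a>2(s-1)^2$ and $(m,n)$ is admissible with $m<s$, then there is an admissible pair $(s,n')$ with
$$F(s,n')\le F(m,n)+(s-m)\Big(\frac{2a}{ms}-1\Big).$$
\end{lem}

\begin{proof}
Put $X=\frac a{m(m+1)}>1$ and $Y=\frac b{n(n+1)}$. If $Y\le X$, then
$$F(m+1,n)-F(m,n)=(n+1)Y-(n-1)X-1\le2X-1.$$
If $Y>X$, then $n<m$ and $b>n(n+1)$. So $n+1\le\beta$, and
$$F(m+1,n+1)-F(m,n)=(m-n+1)X-(m-n-1)Y-2\le2X-1.$$
Iterate until the first entry is $s$. The increments sum to at most $2a(\frac1m-\frac1s)-(s-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}(i)]
By \eqref{swap}, it is enough to find an admissible pair $(m,n)$ with $\max\{m,n\}\ge s$ and $|A+B|\ge F(m,n)$. If $b=1$, then $(s,1)$ is such a pair, so let $b\ge2$.

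\medskip\noindent\textbf{Case A:} $A$ contains $s$ collinear points. Take their line as the horizontal direction, and compress both sets horizontally and then vertically. We obtain down-sets as in Lemma \ref{downset} with $p\ge s$. The numbers of rows are unchanged, so $\max\{m,n\}\ge h_1(A,B)\ge s$. By Theorem \ref{GS} and Lemma \ref{downset}, one of $(m,n)$, $(p,q)$ and $(\alpha,\beta)$ is a pair of the required kind.

\medskip\noindent\textbf{Case B:} $A$ contains no $s$ collinear points. Let $m=\deg A$ and $n=\deg B$. By Theorem \ref{curves}, we may assume $m,n\le s-1$. Put $t=a/m$, so that $t>2(s-1)$, and let $f\ne0$ lie in $I_m(A)$. By the pigeonhole principle, $f$ has an irreducible factor $C$ vanishing at no fewer than $t\deg C$ points of $A$. It is nonlinear, since $t>s$. By B\'ezout's Theorem,
\be\label{bezout}C\text{ divides every element of }I_k(A)\text{ when }k<t.\ee

\noindent\textbf{Subcase B.1:} $b\ge s-1$. Then $m\le b$ and $n\le b-1$, so $2b\ge m+n+1$. Put $\tau=\lceil t\rceil\ge2s-1$. By \eqref{bezout} and Lemma \ref{hilbert}(c), we have $g_{A+B}(k)\ge\min\{k+1,m+n+1\}$ for $k\le\tau-1$. Theorem \ref{curves} now gives
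$$|A+B|\ge F(m,n)+2(\tau-m-n)+1.$$
By Lemma \ref{step}, it remains to show $2(\tau-m-n)+1\ge(s-m)(2\tau/s-1)$. As $n\le s-1$, this follows from
$$2\tau m/s\ge3m+s-3.$$
If $m\le s-2$, then $\tau m>2(s-1)^2$ makes the left side larger than $4s-8$, which is enough. If $m=s-1$, then $\tau\ge2s-1$ makes it larger than $4s-6$, which is again enough.

\medskip\noindent\textbf{Subcase B.2:} $b\le s-2$. Call $k$ \emph{flat} if $g_A(k-1)=g_A(k)>0$, and let $J$ be the number of flat $k$. By Lemma \ref{hilbert}(a), every flat $k$ is at least $m$, and the positive values of $g_A$ at the other $k\ge m$ are distinct and less than $m$. Hence $a\le\binom{m+1}2+\binom m2+mJ$. It follows that $J\ge t-m$, and so $J\ge s$.

Let $k$ be the $j$th flat value, so that $k+1\ge m+j\ge g_A(k)+j$. Let $G$ be the greatest common divisor of $I_k(A)$. Then $\deg G\ge g_A(k)>0$ by Theorem \ref{Davis}.

We check that $G$ has a nonlinear irreducible factor. For $k<t$ this is \eqref{bezout}. For $k\ge t$, no linear polynomial $L$ divides $G$. To see this, remove all factors $L$ from $f$, and multiply by a polynomial of degree at most $s-1$, prime to $L$, vanishing at the points of $A$ on $L$. The result vanishes on $A$, is prime to $L$, and has degree at most $2(s-1)<k$.

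Lemma \ref{hilbert}(c) thus gives $g_{A+B}(k)-g_A(k)\ge\min\{j,2(b-1)\}$. Since $g_{A+B}\ge g_A$ everywhere,
$$|A+B|-a\ge\sum_{j=1}^J\min\{j,2(b-1)\}.$$
If $J\ge2(b-1)$, this sum equals $(b-1)(2J-2b+3)$, which is at least $s(b-1)=F(s,1)-a$. Otherwise $b\ge3$, the pair $(s,2)$ is admissible, and the sum equals $\binom{J+1}2$. In that case, using $a/s\le t\le J+s-1$,
$$F(s,2)-a=\frac as+\frac{(s+1)(b-2)}2\le J+s-1+\frac{(s+1)(s-4)}2<J+\binom s2\le\binom{J+1}2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}(ii) and (iii)]
(ii) Take $(m,n)$ from (i). By \eqref{swap} we may assume $n\le m$. We have $b\ge(s+1)n$: this follows from the hypothesis if $n\le2s$, and from $b\ge\binom{n+1}2$ otherwise.

Mark $n-1$ out of $m$ objects, and let $l-1$ be the number of marked objects in a uniformly random subset of size $s$. Then $\E(l-1)=s(n-1)/m$, and
$$\E\frac1l=\frac1{n\binom ms}\sum_{j\ge0}\binom n{j+1}\binom{m-n+1}{s-j}\le\frac{\binom{m+1}{s+1}}{n\binom ms}=\frac{m+1}{n(s+1)}.$$
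Substituting in \eqref{Fexp}, we obtain
$$F(m,n)-\E F(s,l)\ge(m-s)\Big(\frac{2b}{n(s+1)}-\frac{m+n-1}m\Big)\ge0.$$
So $F(m,n)\ge F(s,l)$ for some $l$.

(iii) The case $a=2$ is trivial. For $a>2$, apply (i) with $\lceil\sigma\rceil$ in place of $s$. The resulting pair has $\sigma\le m\le\sqrt{2a}\le a/\sigma$, so $(m-1)(\frac am-1)\ge(\sigma-1)(\frac a\sigma-1)$. By the Cauchy--Schwarz inequality,
$$F(m,n)=\Big(\Big(\frac am-1\Big)+\frac bn\Big)\big((m-1)+n\big)\ge\Big(\sqrt{(m-1)\Big(\frac am-1\Big)}+\sqrt b\Big)^2.\qedhere$$
\end{proof}

\section{Higher-Dimensional Sets}

Fix $d\ge2$, and put $\df(A)=2^d|A|-|A+A|$. We study a sequence of finite sets $A\subseteq\R^d$ with $h(A)\to\infty$ and $\df(A)\ge0$. The index is suppressed, all limits are taken along the sequence, and we pass to subsequences freely. We show that such sets converge, after rescaling, to a convex body, and that $\df(A)$ is controlled by the facets of this body having rational normals.

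\subsection{The Limit Body}

The maps $A\to\R^d$ preserving all relations $a_1+a_2=a_3+a_4$ form a rational linear space. A rational point of this space close to the inclusion map keeps distinct sums distinct. By compactness of the set of unit normals, it also does not decrease $h(A)$. We may therefore assume that $A\subseteq\Z^d$ and that $A-A$ generates $\Z^d$. By enlarging $A$, we may further assume that it is \emph{maximal}: no lattice point can be added to $A$ without enlarging $A+A$.

Put $w=h(A)-1$. By Theorem \ref{HST}, we may assume $A\subseteq\prod[0,w_i]$, where $w_1\le\dots\le w_d$ and $\prod(w_i+1)=O(|A|)$. Then $w\le w_1$. Also $w_1=O(w)$, because a hyperplane contains at most a fraction $1/(w_1+1)$ of the lattice points of the box. Hence, for some $k\ge1$, the ratio $w_i/w$ is bounded for $i\le k$ and tends to infinity for $i>k$.

Redefine $w_1=\dots=w_k=w$, and put $W=\prod w_i$ and $T=\operatorname{diag}(1/w_1,\dots,1/w_d)$. By the Blaschke selection theorem and Theorem \ref{HST}, we may assume that $T\conv(A)$ converges to a convex body $K$ and that $|A|/W\to\vol K>0$. Regard $\Z^k$ as $\Z^k\times\{0\}\subseteq\Z^d$. Since $h(A)=w+1$,
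\be\label{width}\max_{x\in K}u\cdot x-\min_{x\in K}u\cdot x\ge1\qquad\text{for all nonzero }u\in\Z^k.\ee

Next, there is $\eta\to0$ such that, for $x,z\in\Z^d$,
\be\label{shell}
\begin{aligned}
x\in A&\iff Tx\in K&&\text{ if }\operatorname{dist}(Tx,\partial K)\ge\eta,\\
z\in A+A&\iff Tz/2\in K&&\text{ if }\operatorname{dist}(Tz/2,\partial K)\ge\eta.
\end{aligned}\ee
Outside $K$ this is clear. Suppose $Tz/2$ lies in a fixed compact subset of the interior of $K$. Then the number of ways to write $z$ as a sum of two lattice points of $\conv(A)$ is at least a constant multiple of $W$. Only $o(W)$ of these points are missing from $A$, so $z\in A+A$. Consequently, if $Tx$ lies in a fixed compact subset of the interior, then $x+(A\cup\{x\})\subseteq A+A$, and $x\in A$ by maximality.

Let $\mu$ be surface measure on $\partial K$, and let $N$ be the outer unit normal, which is defined $\mu$-almost everywhere. Put $\rho=1/|u|$ where $N=u/|u|$ for a primitive $u\in\Z^k$, and $\rho=0$ elsewhere.

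\begin{lem}\label{convex}
If $k<d$, then $\int\rho\,d\mu\le d(d-1)\vol K$. If $k=d$, then $\int\rho\,d\mu\le d(d+1)\vol K$, with equality only if $K$ is equivalent to $\conv\{0,e_1,\dots,e_d\}$ under $GL_d(\Z)$ and a translation.
\end{lem}

\begin{proof}
We use the Minkowski--Radon inequality \cite{BF}: the distance from the centroid of a $d$-dimensional convex body to a supporting hyperplane is at least $\frac1{d+1}$ times the width in that direction, with equality only for a cone with base in the hyperplane.

Let $k=d$, and put the centroid at $0$. By \eqref{width}, $x\cdot N\ge\rho/(d+1)$ on $\partial K$. Since $\int x\cdot N\,d\mu=d\vol K$, the inequality follows.

Suppose equality holds. Then almost all of $\partial K$ lies in facets with primitive normals $u$, the body has width $1$ with respect to each such $u$, and it is a cone over each such facet. Each facet then contributes $d\vol K$ to $\int\rho\,d\mu$. So there are $d+1$ facets, and $K$ is a simplex. Up to sign and additive constants, its barycentric coordinates are the forms $u_0,\dots,u_d$. If $u_1,\dots,u_d$ were not a basis of $\Z^d$, there would be a nonzero integral vector $\sum_{i\ge1}t_iu_i$ with $0\le t_i<1$. The width of $K$ with respect to it would be $\max t_i<1$, contrary to \eqref{width}.

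Let $k<d$. Let $K'$ be the projection of $K$ along $e_d$, with surface measure $\mu'$ and centroid at $0$. Let $f$ be the concave function on $K'$ giving the lengths of the fibers. Then $\int\rho\,d\mu=\int_{\partial K'}\rho f\,d\mu'$, and $x\cdot N\ge\rho/d$ on $\partial K'$. By concavity,
\begin{align*}
\vol K&\ge\int_{\partial K'}(x\cdot N)\int_0^1t^{d-2}\big((1-t)f(0)+tf(x)\big)\,dt\,d\mu'\\
&=\frac1df(0)\vol K'+\frac1d\int_{\partial K'}(x\cdot N)f\,d\mu'.
\end{align*}
Jensen's inequality gives $f(0)\vol K'\ge\vol K$. So the last integral is at most $(d-1)\vol K$, as required.
\end{proof}

\subsection{Localizing the Deficiency}

Let $\Pi=[-\frac12,\frac12)^d$, and for $\xi\in\R^d$ define
$$\Delta(\xi)=2^d|A\cap(\xi+\Pi)|-|(A+A)\cap(2\xi+2\Pi)|.$$
Then $|\Delta|\le2^d$ and $\int\Delta=\df(A)$. By \eqref{shell}, $\Delta(\xi)=0$ unless $T\xi$ is within $o(1)$ of $\partial K$. A \emph{region} is a finite union of closed $d$-dimensional convex polytopes. For a region $R$, put
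$$\delta(R)=\frac wW\int_{T^{-1}R}\Delta,\qquad\bar\delta(R)=\limsup\delta(R).$$
Then $\delta$ is additive, and $\bar\delta$ is subadditive, over regions with disjoint interiors.

Suppose $\mu(\partial R)=0$. The set of points within $O(1/w)$ of $\partial R$ and within $o(1)$ of $\partial K$ then has volume $o(1/w)$. This has two consequences.

First, modifying $T^{-1}R$ within a bounded distance of its boundary changes $\delta(R)$ by $o(1)$.

Second, $\bar\delta(R)$ is unaffected by a fixed change of basis $g\in GL_k(\Z)$ in the first $k$ coordinates; note that $g$ commutes with $T$. Indeed, if $\Delta'$ is defined using $g\Pi$ in place of $\Pi$, then $\int_{g\Pi}\Delta(\xi+t)\,dt=\int_\Pi\Delta'(\xi+t)\,dt$. By the first consequence, the averaging over $t$ changes each of the two values of $\delta(R)$ by $o(1)$.

\begin{lem}\label{crude}
There is $C=C(K)$ such that $\bar\delta(R)\le C\mu(R)$ for every region $R$.
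\end{lem}

\begin{proof}
If $X$ lies in a lattice box with $N_i$ points on its $i$th side, then $\df(X)\le2^d\sum_i\prod_{j\ne i}N_j$, as in \cite{GT}. To see this, compress $X$ to a down-set, and note that $2x+\{0,1\}^d\subseteq X+X$ whenever $x+(1,\dots,1)\in X$.

Let $R$ be convex and contained in an axis-parallel cube of side $\epsilon$, and put $R'=T^{-1}R$. By convexity,
$$\int_{R'}\Delta=\int_\Pi\Big(2^d|A\cap(R'+t)|-|(A+A)\cap2(R'+t)|\Big)dt\le\int_\Pi\df\big(A\cap(R'+t)\big)\,dt.$$
Hence $\bar\delta(R)\le d2^d\epsilon^{d-1}$.

Now let $R$ be any convex polytope, and cut it by a grid of mesh $\epsilon$. Pieces missing $\partial K$ contribute nothing. A ball of small radius $\epsilon$ centered on $\partial K$ has $\mu$-measure at least a constant times $\epsilon^{d-1}$. So the number of remaining pieces is $O(\epsilon^{1-d}\mu(R_\epsilon))$, where $R_\epsilon$ is the $\epsilon$-neighborhood of $R$. Letting $\epsilon\to0$ proves the lemma for convex $R$. A general region can be cut by hyperplanes into convex polytopes, with $\mu$-almost every point lying in at most two of them.
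\end{proof}

Fix a basis as above, and call one of its coordinate directions, say the $j$th, vertical. A \emph{cell} is an axis-parallel box $R$ having one horizontal facet (the \emph{floor}) in the interior of $K$ and the opposite facet (the \emph{ceiling}) disjoint from $K$. Every vertical segment across $R$ meets $\partial K$ exactly once, so $\mu(\partial R)=0$.

Let $\Omega\subseteq\R^{d-1}$ be the base of $R$. Let $Q$ be a box with integral vertices within a bounded distance of $T^{-1}R$, and let $Q'$ be its base. For a lattice point $x\in Q'$, let $u(x)$ be the number of points of $Q\cap A$ over $x$ that are not on the floor. Define $U(z)$ in the same way for $A+A$ and $2Q$.

By \eqref{shell}, $A$ eventually contains all lattice points of the floor of $Q$, and it has no points over $Q'$ on or beyond the ceiling. The same holds for $A+A$ and $2Q$. Adding two columns therefore gives
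\be\label{columns}U(x+y)\ge u(x)+u(y).\ee
For a lattice point $z\in2Q'$, let $x_z$ be obtained from $z/2$ by rounding each non-integral coordinate up or down, independently and with probability $\frac12$. As $z-x_z$ has the same distribution as $x_z$, \eqref{columns} gives
$$\lambda(z):=U(z)-2\,\E u(x_z)\ge0.$$

\begin{lem}\label{cell}
For a cell $R$, and with $\omega'(z)\in[2^{1-d},1]$ as defined below,
$$\delta(R)=2^{d-2}\frac w{w_j}\vol\Omega-\frac wW\sum_{z\in2Q'}\omega'(z)\lambda(z)+o(1).$$
\end{lem}

\begin{proof}
Let $\omega(x)=2^{-i}$ if the lattice point $x\in Q'$ lies on exactly $i$ facets of $Q'$. Define $\omega'(z)$ likewise for $2Q'$. The definition of $\Delta$ gives
$$\int_Q\Delta=2^d\sum_x\omega(x)\big(u(x)+\tfrac12\big)-\sum_z\omega'(z)\big(U(z)+\tfrac12\big).$$
One checks, coordinate by coordinate, that $\sum_z\omega'(z)\Pr(x_z=x)=2^{d-1}\omega(x)$. Also $\sum\omega=\vol Q'$ and $\sum\omega'=2^{d-1}\vol Q'$. Thus $\int_Q\Delta=2^{d-2}\vol Q'-\sum\omega'(z)\lambda(z)$. Finally, $\vol Q'=(\vol\Omega+o(1))W/w_j$.
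\end{proof}

The vertical direction may be chosen separately at each part of the boundary. Where the normal is irrational, we choose it almost tangent to $K$.

\begin{thm}\label{surface}
Every region $R$ with $\mu(\partial R)=0$ satisfies $\bar\delta(R)\le2^{d-2}\int_R\rho\,d\mu$. In particular,
$$\limsup\frac wW\df(A)\le2^{d-2}\int\rho\,d\mu.$$
\end{thm}

\begin{proof}
Fix $\epsilon>0$. For $\mu$-almost every $p\in\partial K$, the normal $N=N(p)$ is unique, and either $\rho(p)=0$ or $p$ lies in the relative interior of a facet. For such a point $p$ we choose a vertical vector $v$ with $N\cdot v>0$ as follows.

If $N_j\ne0$ for some $j>k$, take $v=\pm e_j$. Otherwise, take a primitive $v\in\Z^k$ with $0<N\cdot v<\rho(p)+\epsilon$, and complete it to a basis of $\Z^k$. This is possible because the group $N\cdot\Z^k$ is either $\rho(p)\Z\ne\{0\}$ or dense in $\R$.

Choose a box $R_p$ centered at $0$, axis-parallel in this basis, whose two horizontal facets lie strictly on opposite sides of $N^\perp$. For all small $r>0$, the box $R'=p+rR_p$ is a cell, and
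\be\label{local}\bar\delta(R')\le2^{d-2}\int_{R'}(\rho+2\epsilon)\,d\mu.\ee
In the first case this follows from Lemma \ref{cell}, since $w/w_j\to0$. In the second it follows from the same lemma, since $\vol\Omega=\int_{R'}N\cdot v\,d\mu$ and the normals on $R'\cap\partial K$ tend to $N(p)$ as $r\to0$.

The measure $\mu$ is doubling, and the cells at $p$ keep a fixed shape as they shrink. By the Vitali covering theorem, finitely many disjoint cells contained in $R$ and satisfying \eqref{local} cover all but $\epsilon$ of $\mu(R)$. The closure of the rest of $R$ is a region of $\mu$-measure at most $\epsilon$. Apply Lemma \ref{crude} to it, add up, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
If the theorem fails, there is a sequence with $h(A)>n\to\infty$, $|A|/n^d\to\infty$ and
$$\df(A)>2^{d-2}\big(d(d-1)+\epsilon\big)|A|/n.$$
These properties survive the reductions of Section 4.1. Theorem \ref{surface} and Lemma \ref{convex} give $\df(A)=O(|A|/w)$, so $w=O(n)$. Hence $W/w^d\to\infty$, which means $k<d$. The same two results now give $\df(A)\le(2^{d-2}d(d-1)+o(1))|A|/w$. Since $w\ge n$, this is a contradiction.
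\end{proof}

\subsection{The Extremal Set}

\begin{proof}[Proof of Theorem \ref{simplex}]
Suppose that there is a sequence with $h(A)>n\to\infty$ and $|A+A|\le c_n|A|$ in which no $A$ is an affine image of $S_n$. This persists under the reductions of Section 4.1. Indeed, every map on $S_n$ preserving additive relations is affine, and a proper enlargement of $A$ makes the inequality strict.

As $w\ge n$, we have $\liminf\frac wW\df(A)\ge2^{d-2}d(d+1)\vol K$. By Theorem \ref{surface} and Lemma \ref{convex}, it follows that $k=d$, that $K$ is a unimodular simplex, and that
\be\label{tight}\frac wW\df(A)\to2^{d-2}\int\rho\,d\mu.\ee
After a fixed change of basis and translations, we may assume that $K=\conv\{0,e_1,\dots,e_d\}$, and that $A\subseteq S_M$ meets every facet of $S_M$. Here $M\ge w\ge n$ and $M/w\to1$. We will verify the hypothesis of Lemma \ref{ridges} with $\kappa=o(M)$.

All facets play the same role, so consider the facet $x_d=0$. Let $\Omega$ be a box in its relative interior. For small fixed $\theta>0$, the box $R=\Omega\times[-\theta,\theta]$ is a cell, and $\int_R\rho\,d\mu=\vol\Omega$. Apply Theorem \ref{surface} to the complement of $R$ in a large cube. By \eqref{tight}, we get $\delta(R)\ge2^{d-2}\vol\Omega-o(1)$. Lemma \ref{cell} then gives
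\be\label{slack}\sum_{z\in2Q'}\lambda(z)=o(w^{d-1}).\ee

For a lattice point $x\in Q'$, let $r(x)$ count the integers $t\in[0,\theta w]$ with $(x,t)\notin A$. Let $r'(z)$ count the integers $t\in[0,2\theta w]$ with $(z,t)\notin A+A$. By \eqref{shell}, all of these integers are $o(w)$. So $r$ and $r'$ eventually do not depend on $\theta$, and $\max r=o(w)$. In this notation,
$$r'(x+y)\le r(x)+r(y)\qquad\text{and}\qquad\lambda(z)=2\,\E r(x_z)-r'(z).$$

\begin{claim}\label{c1}
There is an integer $r_0\ge0$, depending on $A$ but not on $\Omega$, such that $r=r_0$ at all but $o(w^{d-1})$ lattice points of $Q'$.
\end{claim}

\begin{proof}
We use a one-dimensional version of the convex hull argument for infimum convolutions in \cite{HST}. Let $\ell$ be an axis-parallel lattice segment across $Q'$. Let $\hat r$ be the greatest convex function below $r$ on $\ell$, and put $e=r-\hat r$. Let $p<q$ be consecutive zeros of $e$, so that $\hat r$ is affine on $[p,q]$.

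Write each $z\in(2p,2q)$ as $p+x$ with $p<x\le q$, or as $q+x$ with $p<x<q$. Then $r'(z)\le2\hat r(z/2)+e(x)$, and so
$$\lambda(z)\ge e(\lfloor z/2\rfloor)+e(\lceil z/2\rceil)-e(x).$$
Summing gives $\sum_{2p<z<2q}\lambda(z)\ge2\sum_{p<x<q}e(x)$. The right side is at least $q-p-1$, because $e(x)+e(p+q-x)$ is a positive integer for $p<x<q$.

Hence $e>0$ at no more than $\sum_{z\in\ell+\ell}\lambda(z)$ points of $\ell$. By convexity, $r$ takes each value other than its minimum on $\ell$ at most twice on the zeros of $e$. Therefore
$$\big|\{x\in\ell\mid r(x)\ne\min\nolimits_\ell r\}\big|\le\sum_{z\in\ell+\ell}\lambda(z)+2\max r.$$
Sum over all segments in one direction and use \eqref{slack}. It follows that resampling one coordinate of a uniformly random point of $Q'$ changes $r$ with probability $o(1)$. Resampling all coordinates in turn, we see that two independent random points have the same value of $r$ with probability $1-o(1)$. This proves the claim for a single box. Overlapping boxes eventually give the same value, and the relative interior of the facet is connected.
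\end{proof}

\begin{claim}\label{c2}
Eventually $r_0=0$.
\end{claim}

\begin{proof}
There is a point $(x^*,0)\in A$, and we may assume $x^*/w\to p^*$. Take a box $\Omega^*$ in the relative interior of the facet that contains a neighborhood of $(\Omega+p^*)/2$. For $x\in Q'$ and $z=x+x^*$, adding $(x^*,0)$ to the column over $x$ shows that $r'(z)\le r(x)$. By Claim \ref{c1} for $\Omega$ and $\Omega^*$, all but $o(w^{d-1})$ of these $x$ have $r(x)=r_0$ and $\E r(x_z)=r_0$. For them $\lambda(z)\ge r_0$. Now \eqref{slack} for $\Omega^*$ gives $r_0=o(1)$.
\end{proof}

\begin{claim}\label{c3}
For each fixed $\epsilon>0$, the set $A$ eventually contains every point of $S_M$ having at most one barycentric coordinate less than $\epsilon w$.
\end{claim}

\begin{proof}
Suppose that such a point $p$ is missing. By maximality, some $z\in p+(A\cup\{p\})$ is not in $A+A$. It too has at most one coordinate less than $\epsilon w$. By \eqref{shell}, we may assume that $z/2w$ converges to a point in the relative interior of a facet, say $x_d=0$. Write $z=(z',t)$, with $0\le t=o(w)$, and take $\Omega$ centered at the limit. By Claims \ref{c1} and \ref{c2}, there is $x$ with $x,z'-x\in Q'$ and $r(x)=r(z'-x)=0$. Then $z=(x,0)+(z'-x,t)\in A+A$, a contradiction.
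\end{proof}

By Claim \ref{c3}, Lemma \ref{ridges} applies with some $\kappa=o(M)$. Since $c_M=2^d(1-O(1/M))$, we eventually have $2^d(1-\frac1{8d\kappa})<c_M$. Consequently,
$$|A+A|\ge|S_{2M}|-c_M|S_M\setminus A|=c_M|A|\ge c_n|A|.$$
The first inequality is strict unless $A=S_M$, and the second is strict unless $M=n$. Thus $A=S_n$, contrary to our assumption.
\end{proof}

\end{document}
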